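\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Conformal images of free boundary submanifolds]
{Conformal images of free boundary minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Schoen conjectured that conformal transformations of the ball do not increase the boundary volume of a $k$-dimensional free boundary minimal submanifold, and proved this for $k=2$. We prove it for $k=3$, in any codimension. For general $k$ we show that the boundary volume increases by a factor of at most $Ck^{1/4}$. This order is optimal among stationary varifolds, so the conjecture fails in that class when $k$ is large. We also answer their two questions on the interior volume in the negative, by constructing an embedded free boundary minimal surface in $B^3$ whose area has positive second variation along a conformal Killing field.
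\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact $k$-dimensional minimal submanifold of the closed unit ball $B^n$ which meets the sphere orthogonally along $\p\Sigma\subset S^{n-1}$. We call $\Sigma$ a {\it free boundary minimal submanifold}. The conformal group of the ball moves $\Sigma$ through submanifolds with the same boundary condition. Does $\Sigma$ have the largest boundary volume in its orbit? Does it have the largest volume?

Closed minimal submanifolds of the sphere do maximize volume in their conformal orbits, by Li and Yau \cite{LY} and El Soufi and Ilias \cite{EI}. For the ball, Fraser and Schoen \cite[Conjecture 3.7, Questions 3.2 and 3.9]{FS3} posed the following problems.

\begin{conjecture}\label{conj}
If $f:B^n\to B^n$ is a conformal transformation, then $|f(\p\Sigma)|\le|\p\Sigma|$.
\end{conjecture}

\begin{question}\label{quest}
Must $|f(\Sigma)|\le|\Sigma|$? Must at least $\delta^2\Sigma(X,X)\le0$ hold for the conformal Killing fields $X$ of the ball?
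\end{question}

The earlier results are these:

\vspace{2mm}

$\bullet$ For $k=2$ the conjecture was proved in \cite{FS1}. A second proof in \cite{FS3} uses a vector field and covers stationary integral varifolds.

\vspace{2mm}

$\bullet$ For $k\ge3$ it holds for cones by \cite{EI}, and to second order at the identity by \cite[Theorem 3.8]{FS3}.

\vspace{2mm}

$\bullet$ Its consequence $|\Sigma|\ge|B^k|$ was proved for all $k$ by Brendle \cite{Br}.

\vspace{2mm}

$\bullet$ Zhu \cite{Z} proved analogues in spherical caps, for surfaces in any cap and for all $k$ in the hemisphere. He discusses both Euclidean problems as open, and suggests that the first is the more plausible. See also the survey \cite{L}.

\vspace{2mm}

Our results on the boundary volume use only the first variation formula, so we state them for varifolds.

\begin{definition}
A {\it stationary $k$-varifold} in $B^n$ with {\it boundary measure} $\sigma$ is a nonzero Radon measure $\nu$ on the set of pairs $(x,\Pi)$, where $x\in B^n$ and $\Pi$ is a $k$-plane, together with a nonnegative measure $\sigma$ on $S^{n-1}$, such that
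\begin{equation}\label{fv}
\int\dv_\Pi V\,d\nu=\int_{S^{n-1}}V\cdot x\,d\sigma\qquad\mbox{for all }V\in C^1(B^n;\R^n).
\end{equation}
\end{definition}

For a free boundary minimal submanifold, $\sigma$ is the volume measure of $\p\Sigma$. The integral varifolds considered in \cite{FS3} also satisfy (\ref{fv}); see \cite{D}. On the sphere, the length magnification factor of a conformal transformation $f$ has the form
\[
u=\frac{\sqrt{1-\beta^2}}{1-\beta z},\qquad z=x\cdot e,\quad |e|=1,\quad 0\le\beta<1,
\]
and $|f(\p\Sigma)|=\int u^{k-1}d\sigma$. Let $C_k$ be the supremum of $\int u^{k-1}d\sigma/\sigma(S^{n-1})$ over all $n$, all $f$ and all stationary $k$-varifolds. The argument of \cite{FS3} gives $C_2=1$.

The paper is organized as follows. In Section \ref{sec:three} we prove that $C_3=1$, which gives Conjecture \ref{conj} for $k=3$ in every codimension. In Section \ref{sec:high} we show that $C_k$ is comparable to $k^{1/4}$. The upper bound applies to every free boundary minimal submanifold. The lower bound shows that for large $k$ the conjecture cannot be deduced from (\ref{fv}) alone. We do not show that the varifolds giving the lower bound are rectifiable, and for smooth submanifolds with $k\ge4$ the conjecture remains open. In Section \ref{sec:area} we show that both parts of Question \ref{quest} have a negative answer, already for smooth embedded surfaces of genus zero in $B^3$.

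\section{Boundary area in dimension three}\label{sec:three}

In this section we prove the three-dimensional case of the conjecture. As in \cite{FS3} and \cite{Br}, we look for a vector field with prescribed normal component on the sphere and nonnegative divergence on every plane. The fields in those papers are gradients. Ours contains an additional divergence free shear, and its pole is not the pole of $f$.

\begin{theorem}\label{thm:three}
Every stationary $3$-varifold in $B^n$ satisfies $\int u^2d\sigma\le\sigma(S^{n-1})$. In particular, if $\Sigma^3$ is a free boundary minimal submanifold and $f$ is a conformal transformation of $B^n$, then
\[
|f(\p\Sigma)|\le|\p\Sigma|.
\]
If $\Sigma$ is connected and $\beta>0$, equality holds only for an equatorial ball containing $e$.
\end{theorem}

\begin{proof}
Assume $\beta>0$, and choose $Y>1$ with $\beta=2Y/(1+Y^2+\frac34(Y-1)^2)$. Put
\[
y=Ye,\quad r=|x-y|,\quad \xi=\frac{x-y}{r},\quad c=-\xi\cdot e,\quad \zeta=e+c\xi .
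\]
Then $\xi\cdot\zeta=0$, $|\zeta|^2=1-c^2$, $\n r=\xi$ and $\n c=-\zeta/r$. Write $D=r\p_r$. For a smooth function $b(r,c)$, to be chosen below, define
\[
V=r^{-2}\big(U\xi-(Db)e\big),\qquad U=Y^{-1}+2cb-cDb-(1-c^2)b_c,
\]
and
\begin{gather*}
T=-Db_c,\qquad W=U-\tfrac13(1-c^2)T,\\
R=(D-1)(D-2)b+4cb_c-(1-c^2)b_{cc}.
\end{gather*}
We have $DU=(1-c^2)T-c(D-2)Db$ and $U_c=R+cT-(D-2)Db$. Hence the symmetric part of $r^3\n V$ is
\[
UI-\big(3W\,\xi\otimes\xi+\tfrac12R\,(\xi\otimes\zeta+\zeta\otimes\xi)+T\,\zeta\otimes\zeta\big).
\]
The tensor in parentheses has trace $3U$. Thus for any $3$-plane $\Pi$, with $\perp$ denoting the component normal to $\Pi$,
\begin{equation}\label{div}
r^3\dv_\Pi V=3W|\xi^\perp|^2+R\,\xi^\perp\cdot\zeta^\perp+T|\zeta^\perp|^2 .
\end{equation}
If $\rho=r\sqrt{1-c^2}$ is the distance to the axis $\R e$, we may also write
\[
V=\rho^{-1}(\Psi_z\n\rho-\Psi_\rho e),\qquad \Psi=Y^{-1}(1-c)+(1-c^2)b .
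\]
So on the sphere $V\cdot x$ is the $z$-derivative of the restriction of $\Psi$.

To choose $b$, set $s=(Y-1)/r$ and $t=r/(Y+1)$. On the ball these lie in $(0,1]$. Their product is constant, with $Y^{-1}=(1-st)/(1+st)$, and $D=t\p_t-s\p_s$. In the ball $c\ge c_0:=(s+t)/(1+st)$, with equality on the sphere. We take
\[
b=w-\frac1{1+s}+\frac t{1+t}+\frac13(c-c_0)(s-t),\qquad w=\frac4{4+3s^2}.
\]
Since $\frac1{Y(1+c_0)}=\frac1{1+s}-\frac t{1+t}$, on the sphere we get
\[
\Psi=(1-c^2)w=\frac{1-z^2}{r^2+\frac34(Y-1)^2}=\frac{\beta(1-z^2)}{2Y(1-\beta z)},
\]
and therefore
\begin{equation}\label{bdry}
V\cdot x=\frac{1-u^2}{2Y}.
\end{equation}
Now put $\tau=t/(1+t)$, $a=s/(1+st)$, $\delta=ta$, and
\[
\varphi(s)=2w^2(4w-3)-\frac2{(1+s)^3},\qquad \psi(s)=2w^2-\frac{2+s}{(1+s)^2}.
\]
Using $c_0(s-t)=(s^2-t^2)/(1+st)$, we compute $T=(s+t)/3$ and
\begin{align*}
R&=\varphi+2\tau^3+\tfrac{10}3cs-4sa-\tfrac43ct,\\
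W&=1-2\delta+c(\psi+\tau+\tau^2)+\tfrac s9(13c^2-4-12ca)-\tfrac t9(5c^2-2).
\end{align*}

\begin{lemma}\label{lem:ineq}
If $0<s,t\le1$ and $c_0\le c\le1$, then $W>\frac12$ and $R^2<4(s+t)W$.
\end{lemma}

\begin{proof}
The inequalities $\varphi'\le0$ and $\psi'\le0$ are equivalent, respectively, to
\[
3s(1+s)^4w^3(2w-1)\ge1,\qquad 6s(1+s)^3w^3/(3+s)\ge1 .
\]
Both left sides are log-concave on $(0,1]$ and exceed $1$ at $s=\frac25$ and at $s=1$. So $\varphi$ and $\psi$, which vanish at $0$, first increase and then decrease, and they decrease on $[\frac25,1]$. Evaluating at $\frac25$ and $1$ gives
\[
\varphi,\psi\ge0\ \mbox{ on }[0,\tfrac25],\qquad -0.72<\varphi<0.19,\ \ \psi>-0.1\ \mbox{ on }[\tfrac25,1].
\]
We will also use the following elementary inequalities:
\[
s,t\le c,\qquad 2\delta\le c^2,\qquad \delta\le\tau,\qquad s(c-a)\ge\delta,\qquad 2\tau^3\le\tfrac13ct .
\]

\emph{Step 1: $W>\frac12$.} Since $s(13c^2-12ca)\ge sc^2+12c\delta$, we have $W\ge1+c\psi-\frac s9(4-c^2)+S(c)$, where
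\[
S(c)=c(\tau+\tau^2)-\tfrac t9(5c^2-2)-(2-\tfrac43c)\delta .
\]
This function is concave, $S(0)\ge-\frac{16}9\delta$, and $S(1)\ge\tau(\tau-\frac t3)\ge0$. Hence $S(c)\ge-\frac{16}9\delta(1-c)\ge-\frac89c^2(1-c)$, and
\[
W\ge1-\tfrac{49}{90}c-\tfrac89c^2+c^3 .
\]
The minimum of this cubic on $[0,1]$ is $0.507\ldots$, attained at $c=0.815\ldots$.

\emph{Step 2: $-R\le\sqrt{2(s+t)}$.} From $s(c-a)\ge ta$ we obtain
\[
-R\le-\varphi+\tfrac23s^2+(\tfrac43-\tfrac{10}3a)t .
\]
If $s\le\frac13$, this is at most $\frac23s^2+\frac43t$, and the Cauchy--Schwarz inequality gives the claim. If $s\ge\frac13$, then $a\ge\frac14$. Also $0.72+\frac23s^2\le\sqrt{2s}$, by convexity and a check at $s=\frac13$ and $s=1$. So $-R\le\sqrt{2s}+\frac t2\le\sqrt{2(s+t)}$.

\emph{Step 3: $R\le\sqrt{2(s+t)}$ if $s\ge\frac25$.} In this range $\frac{10}3s>t$, so
\[
R\le\varphi+\tfrac{10}3s-\frac{4s^2}{1+st}-t\le0.19+\tfrac{25}{36}(1+st)-t<\sqrt{4/5}.
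\]

\emph{Step 4: $R<2\sqrt{(s+t)W}$ if $s\le\frac25$.} Let
\[
R_0=\varphi+\tfrac{10}3cs-4s^2,\qquad W_0=1+c\psi+\tfrac s9(13c^2-4-12cs).
\]
Then $R-R_0\le(4s^3-c)t\le0$. Since $\tau+\tau^2\ge\frac34t$, we have $W\ge W_0-2\delta$. Moreover $W_0\ge1-\frac49s\ge2s$ and $\delta(s+t)\le st$, so $(s+t)W\ge sW_0$. It therefore suffices to prove $4sW_0-R_0^2>0$ for $0\le c\le1$. This expression is concave in $c$, so we need only check $c=0$ and $c=1$.

On $[0,\frac25]$, expansion at $s=0$ with remainder gives
\begin{gather*}
2w^2(4w-3)\le2-9s^2+\tfrac{135}8s^4,\qquad 2w^2\ge2-3s^2,\\
\frac2{(1+s)^3}\ge2-6s+12s^2-20s^3+19s^4,\qquad \frac{2+s}{(1+s)^2}\le2-3s+4s^2 .
\end{gather*}
Thus $0\le\varphi\le6s-21s^2+20s^3$ and $\psi\ge3s-7s^2$. At $c=0$ we get $-4s^2\le R_0\le s(6-17s)$, so $R_0^2\le2s<4sW_0$. At $c=1$ we get
\[
0\le R_0\le s(\tfrac{28}3-25s+20s^2),\qquad W_0\ge1+4s-\tfrac{25}3s^2 .
\]
Finally,
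\begin{multline*}
36(1+4s-\tfrac{25}3s^2)-9s(\tfrac{28}3-25s+20s^2)^2\\
=(15s-2)^2(\tfrac{26}3-30s+36s^2-16s^3)+(\tfrac43+6s^2-11s^3-60s^4).
\end{multline*}
The cubic factor is decreasing and is positive at $s=\frac25$. The last term is at least $\frac43-8s^2>0$. This proves Step 4, and the four steps give the lemma.
\end{proof}

By the lemma $R^2<12WT$, so the quadratic form in (\ref{div}) is positive definite. Inserting $V$ in (\ref{fv}) and using (\ref{bdry}), we obtain $\int(1-u^2)\,d\sigma\ge0$. Equality forces $\xi^\perp=\zeta^\perp=0$, and hence $x^\perp=e^\perp=0$. A smooth connected $\Sigma$ with this property is a flat cone containing $e$.
\end{proof}

\section{Boundary volume in high dimensions}\label{sec:high}

In this section we determine the order of growth of $C_k$. We write $C$ for absolute constants, and we set
\[
\alpha=\int_0^\pi\sin^{k-2}\theta\,d\theta=\int_\R\operatorname{sech}^{k-1}s\,ds\le Ck^{-1/2}.
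\]

\begin{theorem}\label{thm:high}
There is an absolute constant $C$ such that for all $k\ge3$,
\[
C^{-1}k^{1/4}\le C_k\le Ck^{1/4}.
\]
In particular $|f(\p\Sigma)|\le Ck^{1/4}|\p\Sigma|$ for every free boundary minimal submanifold $\Sigma^k$. The lower bound is obtained from varifolds in $B^{k+1}$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Normalize $\sigma(S^{n-1})=1$ and assume $\beta>0$. This time we take $Y=1/\beta$, $y=Ye$ and $r=|x-y|$. Put
\[
L^2=Y^2-1,\quad A=r^2+L^2,\quad w=1-|x|^2,\quad N=(x-y)^\perp .
\]
Then $2x\cdot(x-y)=r^2-L^2-w$. On the sphere $u=2LY/A$, so $u^{k-1}$ extends to the ball as
\[
H=(2LY/A)^{k-1}=(Y/r)^{k-1}\omega,\qquad \omega=\operatorname{sech}^{k-1}\log(r/L).
\]
With $V=r^{-k}(x-y)$, formula (\ref{fv}) reads
\[
I:=k\int r^{-k-2}|N|^2d\nu=\frac12\int r^{-k}(r^2-L^2)\,d\sigma .
\]
The function $Y^{k-2}\int r^{2-k}d\sigma$ has $Y$-derivative $(k-2)Y^{k-3}I\ge0$, and it tends to $1$ as $Y\to\infty$. Hence
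\begin{equation}\label{poisson}
2I+L^2\int r^{-k}d\sigma=\int r^{2-k}d\sigma\le Y^{2-k}.
\end{equation}
Since $\omega\le2L/r$, it follows that $\int u^{k-1}d\sigma\le2Y/L$. This suffices when $L\ge k^{-1/4}$.

Now assume $L\le k^{-1/4}$, so that $Y$ and $A$ are bounded. Let $d\mu=HA^{-1/2}d\nu$, so that $d\mu\le Y^{k-1}r^{-k}\omega\,d\nu$, and put
\[
m_0=\int d\mu,\qquad m_1=\int\frac{|N|^2}A\,d\mu,\qquad m_2=\int\frac{w^2}A\,d\mu .
\]
By (\ref{poisson}), $m_1\le C/k$. Next let $\Omega(r)=\int_r^\infty\omega\,dr/r\le\alpha$. Then
\[
\dv_\Pi\big(\Omega r^{-k}(x-y)\big)=(k\Omega+\omega)r^{-k-2}|N|^2-\omega r^{-k}.
\]
So (\ref{fv}) and (\ref{poisson}) give $\int\omega r^{-k}d\nu\le(\alpha+\frac1k)Y^{2-k}$, and $m_0\le Ck^{-1/2}$.

The field $wHA^{-1/2}x$ vanishes on the sphere, and (\ref{fv}) gives
\[
0=\int\Big[\frac w2-2|x^\top|^2+(k-\tfrac12)\frac{w(2L^2+w+2N\cdot x^\perp)}A\Big]d\mu .
\]
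Hence $m_2\le2m_0/(k-\frac12)+2\sqrt{m_1m_2}$, and so $m_2\le C/k$. Finally we take $V=Hx$:
\begin{align*}
\int u^{k-1}d\sigma&=\int\Big[\sqrt A+(k-1)\frac{2L^2+w+2N\cdot x^\perp}{\sqrt A}\Big]d\mu\\
&\le Cm_0+2kLm_0+k\sqrt{m_0m_2}+2k\sqrt{m_0m_1}\le Ck^{1/4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $n=k+1$ and $\Lambda>C_k$. We claim that for every $\beta$ there is a $C^1$ field $V$ with
\begin{equation}\label{dual}
\dv_\Pi V\ge0\ \mbox{ for all }(x,\Pi),\qquad V\cdot x\le\Lambda-u^{k-1}\ \mbox{ on }S^k .
\end{equation}
If not, the affine space of pairs $(\dv_\Pi V,\ \Lambda-u^{k-1}-V\cdot x)$ misses the open cone of pairs of positive continuous functions. The Hahn--Banach theorem then gives nonnegative measures $(\nu,\sigma)\ne0$ which satisfy (\ref{fv}) and $\int u^{k-1}d\sigma\ge\Lambda\sigma(S^k)$. Taking $V=x$ shows that both measures are nonzero. This contradicts the choice of $\Lambda$.

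We show that (\ref{dual}), with $\beta$ close to $1$, forces $\Lambda\ge C^{-1}k^{1/4}$. Averaging over the rotations about $e$, we may write $V=V^\rho\n\rho+V^ze$ and work in the half disk $\rho\ge0$, $\rho^2+z^2\le1$. Put $(J,Z)=\rho^{k-2}(V^\rho,V^z)$ and $\gamma=\Lambda\alpha$. Use planes containing $k-2$, respectively $k-1$, of the directions of rotation. This gives
\begin{equation}\label{two}
J_\rho+Z_z\ge0,\qquad \p_\theta V\cdot\theta+(k-1)V^\rho/\rho\ge0
\end{equation}
for every unit vector $\theta$ in the $(\rho,z)$-plane. The outward flux of $(J,Z)$ through any arc of the unit circle is at most $\gamma$. Below, ``small'' means small depending only on $k$.

The horizontal $\theta$ shows that $\rho J$ is nondecreasing in $\rho$, so $J\ge0$. The divergence theorem on the region to the right of a vertical chord gives $\int J(\rho,z)\,dz\le\gamma$. The vertical $\theta$ gives $(\rho Z)_z\ge-(k-1)J$. On the circle $zV^z\le\Lambda$. So for small $\rho$ we have $\rho Z\le\gamma$ at the top of the chord and $\rho Z\ge-\gamma$ at the bottom. Hence $|\rho Z|\le k\gamma$ for small $\rho$.

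Consider a segment $\ell$ in the half disk given by $z=z_0-t(\rho-\rho_0)$, $\rho\ge\rho_0$, with $t>0$. Let $\Phi(\rho)$ be the downward flux through $\ell$ between $\rho_0$ and $\rho$, so that $\Phi'=-Z-tJ$. Applying the divergence theorem above and below $\ell$ gives $|\Phi|\le2\gamma$. Taking $\theta$ along $\ell$ in (\ref{two}) and integrating gives
\begin{equation}\label{cone}
(k-1)t\,\Phi(\rho)\le\big[\rho(J-tZ)\big]_{\rho_0}^{\rho}.
\end{equation}

First let $\rho_0$ be small, $z_0\ge0$ and $k^{-1/2}\le t\le2k^{-1/2}$. Then $\ell$ stays in the half disk up to $\rho=2\rho_0$, and (\ref{cone}) yields
\[
\rho_0J(\rho_0,z_0)\le2\rho_0J(2\rho_0,z_0-t\rho_0)+4kt\gamma .
\]
Averaging over $t$, we obtain
\begin{equation}\label{sup}
\rho J\le10\sqrt k\,\gamma\qquad\mbox{for small }\rho\mbox{ and }z\ge0 .
\end{equation}

Now let $\ell$ start at the point $(\rho_0,z_0)=(\sqrt{1-\beta^2},\beta)$ of the circle, and take $t=k^{-1/4}$. Since $|\Phi|\le2\gamma$, there is a $\rho_1$ with
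\[
k^{-1/2}\le\rho_1/\rho_0-1\le2k^{-1/2},\qquad \rho_1\Phi'(\rho_1)\le12\sqrt k\,\gamma .
\]
In (\ref{cone}) we use $J-tZ=(1+t^2)J+t\Phi'$ and (\ref{sup}) at $\rho_1$, and we use $J\ge0$ and $\rho Z\le\gamma$ at $\rho_0$. We get
\[
\Phi(\rho_1)\le\frac{33\sqrt k\,\gamma}{(k-1)t}\le66k^{-1/4}\gamma .
\]
Apply the divergence theorem to the thin triangle between $\ell$ and the circle. Its vertical side has length at most $t(\rho_1-\rho_0)$, so by (\ref{sup}) the flux through that side is at most $20k^{-1/4}\gamma$. Integrating (\ref{dual}) over the circular side therefore gives
\[
\int_{\rho_0\le\rho\le\rho_1}(u^{k-1}-\Lambda)\rho^{k-2}\le86k^{-1/4}\Lambda\alpha .
\]
As $\beta\to1$, on this arc $\rho u-\operatorname{sech}\log(\rho/\rho_0)\to0$ uniformly. In the limit,
\[
\int_0^{\log(1+k^{-1/2})}\operatorname{sech}^{k-1}s\,ds\le86k^{-1/4}\Lambda\alpha .
\]
The left side is at least $C^{-1}k^{-1/2}$, so $\Lambda\ge C^{-1}k^{1/4}$.
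\end{proof}

\section{Surfaces whose area increases}\label{sec:area}

In this section we answer Question \ref{quest}. Let $e=(0,0,1)$, and let $f_t$ be the flow of the conformal Killing field $X=\frac12(1+|x|^2)e-x_3x$ on $B^3$.

\begin{theorem}\label{thm:area}
There is a smooth embedded free boundary minimal surface $\Sigma\subset B^3$ of genus zero with
\[
\delta^2\Sigma(X,X)=\frac{d^2}{dt^2}\Big|_{t=0}|f_t(\Sigma)|>0 .
\]
In particular $|f_t(\Sigma)|>|\Sigma|$ for small $t\ne0$.
\end{theorem}

The flow preserves each meridian of the sphere, so it cannot decrease the area of a least area disk spanning two meridians. We will approximate a union of four such disks by smooth surfaces with many boundary components along the meridians.

Genus zero surfaces with reflection symmetries were constructed by Karpukhin, Kusner, McGrath and Stern \cite{KKMS} through equivariant Steklov maximization, and ours may well be among theirs. We need to identify the limit, so we give a direct max-min construction. The use of many small holes goes back to the homogenization of Girouard and Lagac\'e \cite{GL}. Limits made of minimal surfaces meeting along circles in the sphere appear in \cite{KZ} and, numerically, in \cite{CO}.

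Besides the classical theory of the Plateau problem \cite{N}, we use two published results.

\vspace{2mm}

$\bullet$ (Laurain and Petrides \cite{LP}.) Let $M$ be a compact surface with boundary, and let $v\in H^1(M;B^3)$ have $|v|=1$ on $\p M$. Suppose $\int_M\langle\n v,\n\xi\rangle=0$ for all $\xi\in H^1\cap L^\infty$ with $\xi\cdot v=0$ on $\p M$. Then $v$ is smooth up to the boundary.

\vspace{2mm}

$\bullet$ (Fraser and Schoen \cite[Proposition 8.1]{FS2}.) A branched free boundary minimal immersion into $B^3$ by first Steklov eigenfunctions, of a genus zero surface with at least two boundary components, is an embedding.

\begin{proof}[Proof of Theorem \ref{thm:area}]
The boundary of the lune $\{x\in S^2:x_1,x_2\ge0\}$ projects homeomorphically onto an ellipse in the direction $(1,1,0)$. By Rad\'o's theorem it spans a unique minimal disk $P$, which is a graph and has least area. By uniqueness, $P$ is symmetric under $x_3\mapsto-x_3$.

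\begin{lemma}\label{lem:P}
We have $\frac{d^2}{dt^2}\big|_{t=0}|f_t(P)|>0$.
\end{lemma}

\begin{proof}
Let $F$ be a smooth vector field with compact support in the open ball. The disks $f_t((\mathrm{id}+sF)(P))$ all span $\p P$, so their area $a(t,s)$ has a local minimum at $(0,0)$. Since $\dv_\Pi X=-2x_3$ on every $2$-plane and $P$ is minimal,
\[
a_{ts}(0,0)=-2\int_P(F\cdot e+x_3\dv_PF)=-2\int_PF\cdot e^\perp .
\]
If $e^\perp$ vanished identically, the Gauss map would lie in a great circle and $P$ would be planar. But $\p P$ is not planar. So we may choose $F$ with $a_{ts}\ne0$. The Hessian of $a$ is nonnegative, and therefore $a_{tt}>0$.
\end{proof}

Let $G=\mathbb Z_2^3$ be generated by the coordinate reflections. Let $Q$ be the open positive octant of $S^2$, with closed sides $\Gamma_i\subset\{x_i=0\}$, and put $\Gamma=\Gamma_1\cup\Gamma_2$. Write $E(v)=\frac12\int_Q|\n v|^2$.

Let $U:\overline Q\to P\cap\{x_3\ge0\}$ be the conformal parametrization fixing the three vertices. It is a homeomorphism, harmonic in $Q$, and smooth up to the open sides. Moreover $|U|=1$ on $\Gamma$, $U_i=0$ on $\Gamma_i$, and $U_i>0$ on $\overline Q\setminus\Gamma_i$.

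\begin{lemma}\label{lem:U}
If $v\in H^1(Q;\R^3)$ has $v_i=0$ on $\Gamma_i$ for each $i$ and $|v|=1$ on $\Gamma$, then $E(v)\ge E(U)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the outward conormal, and put $\kappa=U\cdot\p_\eta U\ge0$ on $\Gamma$. By conformality, $\p_\eta U_i=\kappa U_i$ on $\Gamma\setminus\Gamma_i$. By symmetry, $\p_\eta U_1=\p_\eta U_2=0$ on $\Gamma_3$. So for smooth $\phi$ vanishing near $\Gamma_i$ and near the vertices,
\[
\int_Q|\n\phi|^2\ge\int_Q\langle\n U_i,\n(\phi^2/U_i)\rangle=\int_\Gamma\kappa\phi^2 .
\]
Points have zero capacity, so by approximation and Fatou's lemma the inequality holds for $\phi=v_i$. Summing over $i$ gives $2E(v)\ge\int_\Gamma\kappa$. Integration by parts, with the vertices cut off in the same way, gives $\int_\Gamma\kappa=2E(U)$.
\end{proof}

For a finite union $K$ of closed subarcs of $\Gamma$, define
\[
\A(K)=\{v\in H^1(Q;\R^3):\ v_i=0\mbox{ on }\Gamma_i\setminus K,\ \ |v|=1\mbox{ on }K\},
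\]
where the conditions hold almost everywhere. Let $\E(K)=\inf_{\A(K)}E$. Replacing each $v_i$ by $|v_i|$ and projecting to the ball does not increase the energy. So from now on we consider only maps with $v_i\ge0$ and $|v|\le1$. Minimizers exist by compactness of the trace, and they are harmonic in $Q$. Both $U$ and the inclusion $\iota:Q\to\R^3$ belong to every $\A(K)$.

If $v,v'\in\A(K)$ and $\vartheta$ is a Lipschitz function, then the map $w$ given by
\begin{equation}\label{mix}
w_i=\big(v_i^2\cos^2\vartheta+v_i'^2\sin^2\vartheta\big)^{1/2}
\end{equation}
also belongs to $\A(K)$. We use this in two ways.

First take $v'=\iota$. Given $\epsilon>0$ and a finite subset of $\overline Q$, choose a logarithmic cutoff $\vartheta$ which equals $\pi/2$ near that set and has $\|\n\vartheta\|_2+\|\sin\vartheta\,\n\iota\|_2\le\epsilon$. Then $w=\iota$ near the finite set, and
\begin{equation}\label{cut}
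\|\n w\|_2\le\|\cos\vartheta\,\n v\|_2+\epsilon .
\end{equation}
If $v$ is a minimizer, it follows that
\begin{equation}\label{noconc}
\int_{\{\vartheta=\pi/2\}}|\n v|^2\le2\epsilon\|\n v\|_2 .
\end{equation}

Second, for constant $\vartheta$ we have the familiar convexity identity
\[
|\n w_i|^2=\cos^2\vartheta\,|\n v_i|^2+\sin^2\vartheta\,|\n v_i'|^2-\cos^2\vartheta\sin^2\vartheta\,\frac{|v_i\n v_i'-v_i'\n v_i|^2}{w_i^2}.
\]
If $v$ is a minimizer, the choice $\vartheta=\pi/4$ gives
\begin{equation}\label{convex}
\sum_i\int_Q|v_i\n v_i'-v_i'\n v_i|^2\le4\big(E(v')-E(v)\big).
\end{equation}

\begin{lemma}\label{lem:max}
Among unions of at most $m$ closed subarcs of $\Gamma$ there is one, $K_m$, which maximizes $\E$. The class $\A(K_m)$ contains a weakly conformal minimizer $u^m$.
\end{lemma}

\begin{proof}
We allow arcs to degenerate to points, so that their endpoints range over a compact set. Suppose the endpoints of $K^j$ converge to those of $K$. Apply (\ref{cut}) to a minimizer for $K$, cutting off at these endpoints. Then $w\in\A(K^j)$ for large $j$. Thus $\E$ is upper semicontinuous, and a maximizer $K=K_m$ exists.

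By (\ref{convex}), corresponding components of any two minimizers for $K$ are linearly dependent. So there are fixed functions $\phi_i$ such that the minimizers are the maps $(\sqrt{a_i}\,\phi_i)_{i=1}^3$, with $a$ in a compact subset of $\R^3$. This subset is convex by (\ref{mix}). The stress-energy tensor $\tau(v)=\sum_i(dv_i\otimes dv_i-\frac12|\n v_i|^2g)$ of a minimizer is linear in $a$.

Let $F$ be a smooth $G$-equivariant vector field on $S^2$, with flow $h_t$, and put $L_F(v)=\int_Q\langle\tau(v),\n F\rangle$. The flow preserves $Q$ and its sides. Choose $v^t\in\A(K)$ so that $v^t\circ h_{-t}$ is a minimizer for $h_t(K)$. By maximality,
\[
E(v^t)\ge\E(K)\ge E(v^t\circ h_{-t})=E(v^t)-tL_F(v^t)+O(t^2).
\]
Hence, along a sequence $t\downarrow0$, the maps $v^t$ converge strongly in $H^1$ to a minimizer $v$ with $L_F(v)\ge0$.

We now use a separation argument, as in \cite[Section 2]{FS3}. The functionals $F\mapsto L_F(v)$, with $v$ a minimizer, form a compact convex set in a finite dimensional space. We have just seen that no $F$ makes all of them negative. So one minimizer $u^m$ has $L_F(u^m)=0$ for all $F$.

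Extend $\tau(u^m)$ to a $G$-invariant trace free $L^1$ tensor on $S^2$. Averaging test fields over $G$ shows that it is weakly divergence free. By Weyl's lemma it is the real part of a holomorphic quadratic differential on $S^2$, so it vanishes.
\end{proof}

\begin{lemma}\label{lem:conv}
As $m\to\infty$, $u^m\to U$ strongly in $H^1(Q)$.
\end{lemma}

\begin{proof}
We have $E(u^m)\le E(U)$. Divide $\Gamma$ into $2m$ equal arcs, and let $K_m'$ be the union of alternate ones. The characteristic functions of $K_m'$ converge weakly to $\frac12$, and the trace map into $L^2(\p Q)$ is compact. So any weak limit of minimizers for $K_m'$ satisfies the hypotheses of Lemma \ref{lem:U}. Since $E(u^m)\ge\E(K_m')$, we conclude that $E(u^m)\to E(U)$. Then (\ref{convex}) gives
\begin{equation}\label{wr}
U_i\n u^m_i-u^m_i\n U_i\to0\quad\mbox{in }L^2(Q).
\end{equation}

Pass to a subsequence which converges to some $\bar u$, weakly in $H^1$ and smoothly inside $Q$. By (\ref{wr}), $\bar u_i=\lambda_iU_i$ for constants $\lambda_i$. Since $\sup U_i=1$, we have $0\le\lambda_i\le1$.

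By (\ref{wr}) again, the functions $U_i^2|\n u_i^m|^2$ are uniformly integrable. Outside any neighborhood of the vertices there is a constant $c>0$ such that, at each point, at least two of the $U_i$ exceed $c$. Conformality gives $|\n u^m_i|^2\le\sum_{j\ne i}|\n u^m_j|^2$ for each $i$. So on that set
\[
|\n u^m|^2\le2c^{-2}\sum_iU_i^2|\n u_i^m|^2 .
\]
Near the vertices the energy is uniformly small by (\ref{noconc}). The convergence is therefore strong, and $E(\bar u)=E(U)$. This forces $\lambda_1=\lambda_2=\lambda_3=1$.
\end{proof}

\begin{lemma}\label{lem:emb}
For large $m$, the $G$-orbit of $u^m(Q)$ has as its closure a smooth embedded free boundary minimal surface $\Sigma_m$ of genus zero, parametrized by the eight reflected copies of $u^m$.
\end{lemma}

\begin{proof}
Take $m$ so large that no component of $v=u^m$ is constant. Remove the isolated points from $K=K_m$. Then $K$ is nonempty and contains neither $\Gamma_1$ nor $\Gamma_2$, since otherwise $\A(K)$ would contain a constant map. Hence $\Omega=S^2\setminus GK$ is a finitely connected domain with nondegenerate boundary components. By Koebe's theorem, $\Omega$ is conformally the interior of a smooth compact genus zero surface $M$, on which $G$ acts. The antipodal map is an anticonformal involution of $\Omega$ without fixed points, so $M$ is not a disk.

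Since $v_i=0$ on $\Gamma_i\setminus K$, the map $v$ extends equivariantly to $v\in H^1(M;B^3)$, with $|v|=1$ on $\p M$. Let $\xi\in H^1\cap L^\infty$ be equivariant, with $\xi\cdot v=0$ on $\p M$. Then $(v+t\xi)/\sqrt{1+t^2|\xi|^2}$ restricts to an element of $\A(K)$, so $\int_M\langle\n v,\n\xi\rangle=0$. Averaging over $G$ removes the assumption that $\xi$ is equivariant.

By \cite{LP}, $v$ is smooth on $M$ and $\p_\eta v$ is a multiple of $v$. The multiple is positive by the Hopf lemma. Thus $v$ is a branched free boundary minimal immersion, and the $v_i$ are Steklov eigenfunctions with eigenvalue $1$ for the induced metric.

It remains to show that $1$ is the first nonzero eigenvalue. We use antipodal symmetry, following an idea of Kusner and McGrath \cite{KM}. Choose a first eigenfunction $\phi$ which is even or odd under each coordinate reflection. By Courant's theorem, the sets $\{\phi>0\}$ and $\{\phi<0\}$ are connected. If $\phi$ were even under all three reflections, each set would contain a path joining two antipodal points. We would get two disjoint noncontractible loops in $\R P^2$, which is impossible.

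So $\phi$ is odd under some reflection $x_i\mapsto-x_i$, and it has one sign on each side of $\{x_i=0\}$. The same is true of $v_i$. Hence $\int_{\p M}\phi v_i\ne0$, and the two eigenvalues agree. Now \cite[Proposition 8.1]{FS2} shows that $v$ is an embedding.
\end{proof}

We can now finish the proof. Since $u^m$ is conformal,
\[
|f_t(\Sigma_m)|=\frac12\sum_{g\in G}\int_Q|f_t'(gu^m)|^2\,|\n u^m|^2,
\]
where $|f_t'|$ is the length magnification factor. By Lemma \ref{lem:conv}, this function of $t$ converges, together with its derivatives, to $4|f_t(P)|$. By Lemma \ref{lem:P}, its second derivative at $t=0$ is positive for large $m$. Its first derivative vanishes there because $\Sigma_m$ is stationary. We take $\Sigma=\Sigma_m$.
\end{proof}

\end{document}
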